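# Persistence in an Imperfect Market: Exact Exponents for the Fat Cat Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Fat Cat model, agents trade several products at private prices. Earlier simulations gave a Hurst exponent $H\approx0.7$ for the wealth of greedy agents, and $H\approx0.5$ when products are selected at random. We determine the exponents rigorously for large stocks and no budget constraint. In the stationary state of a greedy market with two products, $H=1$ up to lags proportional to the stock, whereas random selection gives $H=1/2$. With unlimited stock, greed gives $H=1$ for any number of products greater than one, and for two products we obtain the fluctuations in closed form. In a large market of this last kind, the price dispersion grows with time as $T^{1/3}$.

## I. Introduction

When traders value the same goods differently, some of them may keep winning, and others keep losing, for long periods. Such persistence is measured by the Hurst exponent $H$. The RMS change of wealth over a lag $\tau$ grows as $\tau^H$, with $H=1/2$ for uncorrelated gains.

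Many agent models show anomalous scaling in simulations, among them those of Bak, Paczuski and Shubik [1] and of Lux and Marchesi [2]. Proofs are less common. Bayraktar, Horst and Sircar [3] derived $H>1/2$ for prices by assuming heavy-tailed periods of inactivity. Lanchier [4] proved the exponential law of money for the random exchange model of Drăgulescu and Yakovenko [5], which has no prices or product choice.

Donangelo, Hansen, Sneppen and Souza [6] proposed that greed alone produces persistence. In their Fat Cat (FC) model, a buyer selects the product with the best margin, and prices are adjusted when no deal is made. They measured $H\approx0.7$, with two products as well as with a hundred, and $H\approx0.5$ for random selection. They later compared several strategies, also in markets with many copies of each product [7]. Both studies are numerical, and we know of no derivation of either exponent.

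Here we prove that greed produces persistence, and we identify the mechanism. A failed greedy encounter acts on the product about which the two agents disagree least, so it pushes their *relative* prices apart. Agents are thereby sorted into lasting roles with different incomes.

Section II describes the model. Section III treats a market with unlimited stock, then the stationary state at finite stock, which is the main result, and finally a market with many agents. Section IV discusses the scope of the results.

## II. Description of the model

There are $N\ge3$ agents and $K\ge2$ products, with $NU$ units of each product. Agent $i$ has money $M(i)$, stocks $S(i,j)$ and non-negative integer prices $P(i,j)$. An agent with no units at all is called *empty*. The rules are:

1. Each agent becomes a buyer $b$ at rate one. He visits a seller $s$, drawn uniformly among the other agents who are not empty, if there are any.
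2. He selects a product $j$ that $s$ has in stock. Under the *greedy* rule he maximizes the margin $P(b,j)-P(s,j)$, breaking ties uniformly. Under the *random* rule he chooses uniformly among the products in stock.
3. If the margin is positive, he buys one unit at the price $P(s,j)$.
4. Otherwise the encounter is a *failure*. Then $P(b,j)$ rises by one and $P(s,j)$ is replaced by $\max(P(s,j)-1,0)$. If both prices were zero we call it a *floor failure*, and otherwise an *ordinary* failure.

These are the rules of Refs. [6,7], with three differences. Time is continuous, with the same unit. All products are equally abundant. The check that the buyer can pay is dropped, which is the limit of a large initial amount of money. Some limit is needed to define $H$, since wealth is bounded when money and goods are finite.

The wealth of an agent is
$$w(i)=M(i)+\sum_jS(i,j)P_{ave}(j),\qquad P_{ave}(j)=\frac1N\sum_iP(i,j).$$
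A sale changes the seller's wealth by $P(s,j)-P_{ave}(j)$, and the buyer's by the opposite amount. Let $g_i(t)$ be the sum of these trading gains up to time $t$, and put
$$R(t,\tau)^2=\frac1N\sum_i\mathbb E\,[g_i(t+\tau)-g_i(t)]^2. \tag{1}$$
Only floor failures change $P_{ave}$, and they increase it. In their absence, $R$ is exactly the RMS change of wealth.

Let $\rho_k=\sum_{r=1}^k(N-r)$. We call the prices *admissible* if, for every product and every $k\le N$, the sum of its $k$ highest prices is at most $\rho_k$. We always start from admissible prices. The initial prices of Ref. [6], drawn from $\{1,\dots,5\}$, are always admissible if $N\ge11$. Prices all equal to 1 are admissible for every $N\ge3$.

**Lemma 1.** *Admissible prices remain admissible.*

*Proof.* Order the prices of one product as $p_1\ge\dots\ge p_N$, with partial sums $\Pi_k$. A failure between unequal prices increases no $\Pi_k$. An ordinary failure between equal prices increases $\Pi_k$ by at most one, and only where $p_k=p_{k+1}$. At such a place
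$$2\Pi_k=\Pi_{k-1}+\Pi_{k+1}\le\rho_{k-1}+\rho_{k+1}=2\rho_k-1,$$
so $\Pi_k+1\le\rho_k$. Before a floor failure there are $r\le N-2$ positive prices. The sums with $k>r$ become $\Pi_r+1\le\rho_{r+1}\le\rho_k$, and the others are unchanged. ∎

The splitting of equal prices is the chip-firing move on a line [8,9]. Confinement to a permutohedron, as in Lemma 1, is a known tool for related firing processes [10].

The lemma has three consequences. No price exceeds $N-1$. There are at most $KN^2/2$ floor failures, and none in a stationary state. Finally, if the prices of a product are distinct, they are a permutation of $0,\dots,N-1$.

The effect of greed is as follows. Suppose that a greedy encounter fails on product $j$ while the seller also stocks product $k$. Since $j$ had the best margin,
$$P(b,j)-P(b,k)\ \ge\ P(s,j)-P(s,k). \tag{2}$$
An ordinary failure raises the left side by one and lowers the right side by one.

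For products 1 and 2 we write $x_i=P(i,1)$, $y_i=P(i,2)$ and $v_i=x_i-y_i$. These prices form a *ladder* if the $x_i$ are a permutation of $0,\dots,N-1$ and $y_i=N-1-x_i$. We then call $x_i$ the rank of agent $i$.

## III. Fluctuations of wealth

### A. Unlimited stock

In the limit $U\to\infty$ at fixed time, starting from evenly shared goods, every seller has every product. We call this the *deep market*. Its prices form a Markov chain of their own. Given their history, the sales are independent Poisson processes, so
$$\mathbb E\big[(g_i(t+\tau)-g_i(t))^2\,\big|\,\text{prices}\big]=\Big(\int_t^{t+\tau}m_i\Big)^2+\int_t^{t+\tau}\sigma_i^2. \tag{3}$$
Here $m_i$ and $\sigma_i^2$ are the sums, over possible sales, of the rate times the gain of $i$ and times its square, respectively.

**Theorem 1.** *In the greedy deep market at most $KN^3$ failures ever occur, and*
$$\lim_{t\to\infty}R(t,\tau)^2=\alpha\tau^2+\beta\tau .$$
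*For $K=2$ the prices end in a ladder, and*
$$\alpha=\frac{(N+1)(N^2-4)}{20(N-1)},\qquad\beta=\frac{N^2-1}{6}. \tag{4}$$
*For every $K\ge2$ we have $\alpha>0$, and hence $H=1$, provided that all initial prices equal 1 with positive probability, as they do in Ref. [6].*

*Proof.* The quantity $\sum_i\sum_{j<k}[P(i,j)-P(i,k)]^2$ lies between $0$ and $K(K-1)N^3/2$. By (2), an ordinary failure increases it by at least $2(K-1)$. A floor failure decreases it by at most $2N(K-1)$. There are therefore at most $3KN^3/4$ ordinary failures, and at most $KN^3$ failures in all. The prices almost surely freeze in a state where no visit can fail. Equation (3) then gives the limit, with $\alpha$ and $\beta$ the averages of $m_i^2$ and $\sigma_i^2$ in that state.

For $K=2$, no visit can fail only if $(x_i-x_k)(y_i-y_k)<0$ for all $i\ne k$. By Lemma 1 this is a ladder. Each agent buys product 1 from, and sells product 2 to, those of lower rank, and he does the opposite with those of higher rank. With $\zeta_i=x_i-(N-1)/2$,
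$$m_i=\frac1{N-1}\sum_k\operatorname{sgn}(\zeta_k-\zeta_i)(\zeta_i+\zeta_k)=\frac{(N^2-1)/4-3\zeta_i^2}{N-1}, \tag{5}$$
and $\sigma_i^2=\sum_{k\ne i}(\zeta_i^2+\zeta_k^2)/(N-1)$. Over the agents, $\zeta_i^2$ has mean $(N^2-1)/12$ and variance $(N^2-1)(N^2-4)/180$. This gives (4).

For general $K$, start with all prices equal to 1. We choose encounters that preserve $x_1\le\dots\le x_N$ and $y_1\ge\dots\ge y_N$ and leave the other prices alone. If $x_k=\dots=x_l$ is a maximal block with $k<l$, let $l$ visit $k$. The margin of product 1 is zero, which is maximal, so it may be selected. The failure preserves both orders. For a block in $y$, let $k$ visit $l$ and select product 2.

After finitely many steps no block remains, and products 1 and 2 form a ladder. The other products are then never selected, and (5) holds forever. This history has positive probability, so $\alpha>0$. ∎

Equation (5) says that agents with moderate prices gain steadily at the expense of those with extreme prices.

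### B. The stationary state

At finite $U$ the sales in a ladder cannot continue forever, since the extreme agents run out of a product. The argument based on (2) then breaks down. We now show that persistence survives.

The pair $(P,S)$ is a finite Markov chain. We take any stationary law with admissible prices and write $R(\tau)$ for (1), which is now the RMS change of the wealth $w$ itself. In this subsection $c$ and $C$ are positive constants that depend only on $N$ and $K$ and may change from line to line.

**Theorem 2.** *Let $N\ge3$ and $U\ge C$. In every such stationary state:*

*(a) under the greedy rule with $K=2$,*
$$c\tau\le R(\tau)\le C\tau\qquad\text{for } C\le\tau\le cU;$$

*(b) under the random rule with any $K$,*
$$c\sqrt\tau\le R(\tau)\le C\sqrt\tau\qquad\text{for } C\le\tau\le c\sqrt U.$$

We use one elementary fact several times. Every allowed encounter, with a specified product, has rate at least $1/(KN)$, and the total rate is at most $N$. Any specified sequence of boundedly many allowed encounters therefore happens next, within unit time, with probability at least $c$.

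#### Distribution of the stocks

Put $Z(i,j)=S(i,j)+P(i,j)$, $Z_i=\sum_jZ(i,j)$ and $S_i=\sum_jS(i,j)$. A sale and an ordinary failure both move one unit of $Z(\cdot,j)$ from the seller to the buyer. As long as nobody is empty, the $Z_i$ thus follow the random exchange model [4,5], whichever rule selects the product. Let $D=\sum_i(Z_i-\bar Z)^2$, where $\bar Z$ is the mean of the $Z_i$.

**Lemma 2.** *In a stationary state, under either rule and for $U\ge C$,*
$$\Pr(S_i\le z)\le C(z+1)/U\quad(z\ge0),\qquad \Pr(D<U^2/N^2)\ge c.$$

*Proof.* Let $q_{bs}$ be the rate at which $b$ visits $s$. This visit changes $D$ by $d_{bs}=2(Z_b-Z_s)+2$. The rates are symmetric among the agents who are not empty, and the mean of $Z$ over these agents is at least $KU$. An empty agent has $Z_b\le h_0:=K(N-1)$. For $U\ge2N$ it follows that
$$\sum q_{bs}d_{bs}\le2N-KU\cdot\#\{\text{empty agents}\}. \tag{6}$$
The left side has stationary mean zero, so somebody is empty with probability at most $C/U$.

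If $Z_i\le h_0$, at most $h_0$ visits to $i$ make him empty. He is then empty one time unit later with probability at least $c$, so $\Pr(Z_i\le h_0)\le C/U$. Moreover, $Z_i$ always rises at rate at most one, and it falls at rate at least one when $Z_i>h_0$. Balancing the probability flux gives $\Pr(Z_i=h+1)\le\Pr(Z_i=h)$ for $h\ge h_0$. Since $Z_i\le S_i+h_0$, the first claim follows.

If $D\ge U^2/N^2$, the largest and smallest $Z_i$ differ by at least $UN^{-3/2}$. This pair alone gives $\sum q_{bs}d_{bs}^2\ge U^2/N^4$. Take $\lambda=2N^4(2N+1)$. By (6) and a Taylor expansion, in which $|d_{bs}|\le CU$, the drift of $-e^{-\lambda D/U^2}$ is at most
$$\frac{\lambda}{U^2}\,e^{-\lambda D/U^2}\Big[2N-(2N+1)\mathbf 1_{\{D\ge U^2/N^2\}}+C/U\Big].$$
This drift has mean zero, and $D\le CU^2$. Thus $p=\Pr(D<U^2/N^2)$ satisfies $2Np\ge c(1-p)-C/U$, which proves the second claim. ∎

#### Greedy selection

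Let $K=2$. A ladder is *full* if everybody has both products. No visit can fail in a full ladder.

**Lemma 3.** *If $U\ge C$ and every agent owns at least $C$ units, some sequence of at most $C$ allowed encounters leads to a full ladder.*

*Proof.* Suppose first that each stock is either infinite or at most $z$. Let $A$ be the set of agents with a finite stock of product 2, and $B$ the set with a finite stock of product 1. Assume that these sets are disjoint and that neither contains everybody. If both are empty, go to step 3. Otherwise we may assume, by symmetry, that $A$ is not empty.

If $l$ visits $s\in A$ repeatedly, product 1 is eventually selected. Indeed, each selection of product 2 lowers the finite number $S(s,2)+y_s$, apart from finitely many floor failures. We say that $l$ *forces* product 1 at $s$. The outcome is a sale if $x_l>x_s$ and a failure otherwise. The only side effects are changes of $y_l$ and $y_s$ and a transfer of product 2 from $s$ to $l$.

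*Step 1: give everybody product 1.* Repeatedly apply the first available move in this list.

- If $x_l\le x_s$ for some $l\notin A$ and $s\in A$, let $l$ force product 1 at $s$.
- If some $l\notin A$ lacks product 1, let him buy it by forcing it at an agent of $A$.
- If two agents have the same $x$, let one with the larger or equal $y$ be the seller. Product 1 may be selected, and it fails.

The first move increases $\sum_{l\notin A}x_l$. The others do not decrease this sum, because the two agents in the third move are both in $A$ or both outside it. The first move is therefore made finitely often. The second is made at most $N$ times, and the third increases $\sum x_i^2$. So the procedure ends. Everybody then has product 1, the $x_i$ are a permutation of $0,\dots,N-1$, and $A$ holds the lowest values.

*Step 2: give everybody product 2.* Take the agents $s\in A$ in turn. While $x_s>0$, let the agent with price $x_s-1$, who is in $A$, force product 1 at $s$. This exchanges their $x$-prices. When $x_s=0$ we have $v_s\le0$. Admissibility gives
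$$\sum_{l\notin A}x_l=\rho_{N-|A|}\ge\sum_{l\notin A}y_l,$$
so some $l\notin A$ has $v_l\ge0\ge v_s$. If $s$ visits $l$, product 2 may be selected, and either $s$ buys it or $y_s$ rises. Repeating this, with $l$ chosen afresh, $s$ eventually buys. He keeps the unit, since he is not a seller again in this step.

*Step 3: reach a ladder.* Perform failures for as long as possible. They do not change the stocks, so by the proof of Theorem 1 they end in a full ladder.

For a given $z$ there are finitely many starting states, so some number $f(z)$ of encounters always suffices. Now let all stocks be finite, and put $z_0=0$ and $z_{n+1}=z_n+f(z_n)+1$. One of the intervals $(z_n,z_{n+1}]$ with $0\le n\le2N$ contains none of the $2N$ stocks. The stocks above it cannot vanish in $f(z_n)$ encounters, and may be treated as infinite. The assumptions on $A$ and $B$ hold if $C>2z_{2N+1}$. ∎

*Proof of Theorem 2(a).* A sale changes wealth by less than $N$, and sales occur at rate at most $N$. This gives the upper bound.

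For the lower bound, put $\eta=1/(4N)$. Call agent $i$ *short* of product $j$ if $S(i,j)\le\eta U$ at time zero. By Lemma 2, with probability at least $c$ every agent starts with at least $(2-1/N)U-2N$ units. We work on this event, with $U$ large.

Nobody is short of both products. Also, at most $N/2$ agents are short of a given product. Otherwise they would together hold at least
$$\frac{N+1}2\Big[\Big(2-\frac5{4N}\Big)U-2N\Big]>NU$$
units of the other one.

We next describe a *repair*. Suppose that, in a full ladder, agent $s$ sells his last unit of product 2. If he is not at the bottom, let $l$ be the agent one rank below him.

1. Agent $l$ visits $s$. Only product 1 is available, and the failure exchanges $x_s$ and $x_l$.
2. Agent $s$ visits $l$. Both margins are now $-1$, so product 2 may be selected. The failure exchanges $y_s$ and $y_l$.

The two agents have exchanged ranks. Repeat this until $s$ has rank zero. Then let him buy $L$ units of product 2 from an agent who has at least $U$ of them, where $L$ is fixed so that $N(1-2/N)^L\le1/4$. The ladder is full again, and the order of the other agents is unchanged. A repair for product 1 is the same with the products interchanged, and it moves $s$ to the top.

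Define a *guided* market as follows. It first performs the sequence of Lemma 3. It then runs freely, except that a repair is performed whenever a stock vanishes. Each prescribed sequence is conditioned to happen next and within unit time. We stop at time $T=\eta U/(4N)$, or earlier if $\eta U/2$ encounters have occurred or if a repaired agent runs out again.

Before the stop, only short agents can run out, so there are at most $N$ repairs. The number of free encounters is dominated by a Poisson variable of mean $\eta U/4$, and the number of prescribed ones is bounded. The first kind of early stop therefore has probability at most $1/4$ for large $U$.

Consider now an agent $s$ who has been repaired for product 2. Everybody below him was repaired later for the same product, so his rank satisfies $r\le N/2-1$. During free running he buys product 2 at rate $(N-1-r)/(N-1)$ and sells it at rate $r/(N-1)$. The ratio of the second rate to the first is at most $1-2/N$. Later repairs do not change this stock. Thus $(1-2/N)^{S(s,2)}$ is a supermartingale until the stop, and he runs out again with probability at most $(1-2/N)^L$. The same holds for product 1. The second kind of early stop therefore also has probability at most $1/4$.

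The guided market thus reaches time $T$ with probability at least $1/2$, after at most $N+1$ prescribed sequences. Each conditioning was on an event of probability at least $c$. Hence, with probability at least $c$, the *true* market is a full ladder throughout $[0,T]$, apart from at most $N+1$ intervals of length at most one.

For $1\le\tau\le T/(4N+6)$, at least half of the times $t\in[0,T]$ then begin an interval $[t,t+\tau]$ spent in a full ladder. By stationarity, the event $\mathcal E$ that $[0,\tau]$ is spent in a full ladder has probability at least $c$.

Whenever the initial prices form a ladder, run a deep market with the same prices and the same clocks. On $\mathcal E$ the two markets have the same gains. In the deep market, $g_i(\tau)-m_i\tau$ has mean square $\sigma_i^2\tau$. The triangle inequality gives
$$R(\tau)\ge\sqrt{\alpha\Pr(\mathcal E)}\;\tau-\sqrt{\beta\tau},$$
with $\alpha$ and $\beta$ as in (4). This is at least $c\tau$ for $\tau\ge C$. ∎

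#### Random selection

*Proof of Theorem 2(b).* We first show that stocks are rarely zero. Let $k_s$ be the number of different products held by $s$. When nobody is empty, the drift of $\sum_{i,j}Z(i,j)^2$ is
$$\frac{2N}{N-1}\sum_s\frac1{k_s}\sum_{j:\,S(s,j)>0}[U-S(s,j)]+O(1)=-\frac{2N}{N-1}X+O(1),$$
where $X=\sum_sS_s(1/k_s-1/K)\ge0$. When somebody is empty the drift is at most $CU$, and this has probability at most $C/U$. Hence $\mathbb E[X;\text{nobody empty}]\le C$.

If a stock is zero, then either some $S_i\le\sqrt U$, or nobody is empty and $X\ge\sqrt U/K^2$. Lemma 2 and Markov's inequality give
$$\Pr(\text{some stock is zero})\le C/\sqrt U. \tag{7}$$

Now consider the deep market under the random rule. The prices of each product form a finite Markov chain. Repeated failures between two agents end either by making their prices equal or by exchanging them. Every closed class therefore meets its image under any transposition of agents, and so equals that image. The stationary law of the class is thus symmetric in the agents.

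The gain rates from each product add up to zero over the agents, so each has mean zero in every closed class. This is the solvability condition for the Poisson equation of a finite chain. Adding the solutions for the $K$ products gives a bounded function $\chi_i(P)$ whose drift in the deep market is $-m_i$.

In the true market, the drift of $g_i+\chi_i$ then vanishes when all stocks are positive, and is bounded otherwise. Therefore
$$g_i(\tau)-g_i(0)=\mathcal M_i(\tau)+O(1)+O(\Theta),$$
where $\mathcal M_i$ is a martingale and $\Theta$ is the time in $[0,\tau]$ during which some stock is zero. By (7), $\mathbb E\Theta^2\le C\tau^2/\sqrt U$.

Jumps and rates are bounded, so $\sum_i\mathbb E\mathcal M_i(\tau)^2\le C\tau$. For a lower bound, note that any encounter destroys complete agreement on prices. Together with (7), this shows that with probability at least $c$ all stocks are positive and some product has unequal prices. An agent with the lowest price then sells that product at rate at least $c$ and at a loss of at least $1/N$. Sales do not change $\chi_i$, so $\sum_i\mathbb E\mathcal M_i(\tau)^2\ge c\tau$. Altogether,
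$$c\sqrt\tau-C-C\tau U^{-1/4}\le R(\tau)\le C\sqrt\tau+C+C\tau U^{-1/4},$$
which proves the claim. ∎

### C. Markets with many agents

The constants in Theorem 2 depend on $N$. We now follow the greedy deep market from its initial state and obtain bounds that are uniform in $N$.

Let $K=2$, with initial prices at most 5. A tilde denotes the deviation of a price from its average over the agents. Let $n(t)$ be the number of failures up to time $t$, divided by $N$. For a run of length $T$, define
$$\bar\sigma^2=\frac1T\int_0^T\mathbb E\,\frac1N\sum_i\tilde x_i^2\,dt,\qquad \bar R(\tau)^2=\frac1T\int_0^TR(t,\tau)^2\,dt .$$
Floor failures can now occur, so $\bar R$ measures trading gains without the revaluation of goods. In this subsection the constants are absolute, and $\asymp$ means equality up to constant factors.

**Theorem 3.** *For $C\le T\le N^3$ and $1\le\tau\le cT^{2/3}$,*
$$\bar\sigma\asymp T^{1/3},\qquad \mathbb E\,n(T)\asymp T^{2/3},\qquad \bar R(\tau)\asymp T^{1/3}\,\tau .$$

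The proof uses the Gini sum $Q=\sum_{i<k}|v_i-v_k|$. Boghosian, Johnson and Marcq [11] used the Gini coefficient as a Lyapunov function for wealth exchange. Bounding a collision rate by the growth of a pair functional is an idea from one-dimensional kinetic theory [12].

*Proof of the upper bounds.* Let $F$ be the fraction of ordered pairs whose visit would fail, so that $\mathbb E\,n(t)=\mathbb E\int_0^tF$. Let $Y=N^{-1}\sum_i(x_i^2+y_i^2)$. A failure increases $NY$ by at most 2, so
$$Y\le50+2n. \tag{8}$$

Let $h_{bs}\ge2$ be the number of agents whose $v$ lies in the closed interval with ends $v_b$ and $v_s$. By (2), an ordinary failure moves both ends outwards by one. It therefore increases $Q$ by $2(h_{bs}-1)\ge h_{bs}$. A floor failure changes $Q$ by at least $-N\ge h_{bs}-2N$.

Put $\mu=P_{ave}(1)+P_{ave}(2)\le\sqrt{2Y}$. Then $Q\le N(N-1)\mu$, and at most $N\mu$ floor failures have occurred. The sum of $h_{bs}$ over all failures up to time $t$ is thus at most $4N(N-1)\mu(t)$.

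For a fixed buyer $b$ and any $h$, at most $2h$ sellers have $h_{bs}\le h$. If $b$ would fail with $f_b$ sellers, the sum of $h_{bs}$ over them is therefore at least $f_b^2/8$. Each visit has rate $1/(N-1)$, so the sum over failures grows at mean rate at least $N(N-1)F^2/8$. Hence
$$[\mathbb E\,n(t)]^2\le t\,\mathbb E\int_0^tF^2\le32\,t\,\mathbb E\mu(t)\le32\,t\sqrt{100+4\,\mathbb E\,n(t)} .$$
This gives $\mathbb E\,n(t)\le Ct^{2/3}$ and $\mathbb EY(t)\le Ct^{2/3}$ for $t\ge1$, and with them the bound on $\bar\sigma$.

Finally, put $\xi_i=|\tilde x_i|+|\tilde y_i|$, so that $\sum_i\xi_i^2\le2NY$. A sale by $s$ changes gains by at most $\xi_s$. The averages of $m_i^2$ and $\sigma_i^2$ over the agents are thus at most $CY$, and (3) gives the bound on $\bar R$.

*Proof of the lower bounds.* Put $\ell=T^{1/3}\le N$, and let $\tau\le\kappa\ell^2$, with $\kappa\le1$ to be chosen. Draw $t$ uniformly from $[0,T]$. By the upper bounds and Markov's inequality, there is an absolute constant $\Lambda\ge1$ such that, with probability at least $1/2$,
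$$\sup_{u\le2T}Y(u)\le\Lambda\ell^2,\qquad F(t)\le\frac\Lambda\ell,\qquad\frac1\tau\int_t^{t+\tau}F\le\frac\Lambda\ell,\qquad n(t+\tau)-n(t)\le\frac{\Lambda\tau}\ell .$$
We work on this event.

If two agents have the same $x$, at least one of their two visits would fail. Let $f_x$ be the fraction of agents with price $x$ at time $t$. Then $\sum_xf_x^2\le2F(t)+1/N\le3\Lambda/\ell$. By the Cauchy–Schwarz inequality,
$$\sum_{x\in J}f_x\le\sqrt{6\Lambda\delta}\quad\text{for every interval } J \text{ of length }\delta\ell\ge1. \tag{9}$$
For $\delta_0=1/(96\Lambda)$ the right side is $1/4$. The variance of the $x_i$ is therefore at least $c\ell^2$. This gives the bound on $\bar\sigma$ and, by (8), the bound on $n(T)$.

Let $I$ consist of the $\lceil\varepsilon N\rceil$ agents with the lowest $x$ at time $t$, where $1/N\le\varepsilon\le1/8$. Write $\langle\cdot\rangle_I$ for the mean over $I$. We show that this group loses steadily.

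By (9), each $i\in I$ has at least $N/2$ agents outside $I$ whose price exceeds his by more than $\delta_0\ell$. Thus $\langle\tilde x\rangle_I\le-\delta_0\ell/2$ at time $t$. For $u\in[t,t+\tau]$ we have $\sum_i|x_i(u)-x_i(t)|\le2N\Lambda\kappa\ell$. Since the average price does not decrease,
$$\langle\tilde x(u)\rangle_I\le-\delta_0\ell/2+2\Lambda\kappa\ell/\varepsilon. \tag{10}$$

Call a pair $i\in I$, $k\notin I$ *good* at time $u$ if $x_i<x_k$ and $y_i>y_k$, and *bad* otherwise. Let $\phi(u)N^2$ be the number of bad pairs. In a bad pair, either one of the two visits would fail, or $x_i>x_k$. In the second case, one of the two agents has moved by more than $\delta\ell$, or was within $\delta\ell$ of the highest price in $I$ at time $t$. For $\delta\ell\ge1$, (9) therefore gives
$$\phi(u)\le F(u)+\sqrt{12\Lambda\delta}+2\Lambda\kappa/\delta. \tag{11}$$

Sales within $I$ cancel in its total gain. In a good pair, $i$ sells product 1 and buys product 2, which contributes $(\tilde x_i-\tilde y_k)/(N-1)$ to $m_i$. For a bad pair this expression is wrong by at most $2(\xi_i+\xi_k)/(N-1)$. We sum over the pairs, use $\sum_{k\notin I}\tilde y_k=-\sum_{i\in I}\tilde y_i$, and apply the Cauchy–Schwarz inequality to that sum and to the errors. The result is
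$$\langle m\rangle_I\le\frac{N-|I|}{N-1}\langle\tilde x\rangle_I+3\sqrt{\varepsilon Y}+\frac8\varepsilon\sqrt{\phi Y}. \tag{12}$$

Choose $\varepsilon$, then $\delta$, then $\kappa$ sufficiently small, and finally $\ell$ sufficiently large. The condition $\varepsilon N\ge1$ holds because $N\ge\ell$. By (10)–(12) and the concavity of the square root,
$$\int_t^{t+\tau}\langle m\rangle_I\le-\delta_0\ell\tau/8.$$
The set $I$ and our event depend only on $t$ and the price history. Equation (3) therefore gives $\bar R(\tau)^2\ge\frac12\varepsilon(\delta_0\ell\tau/8)^2$. ∎

## IV. Summary and Discussion

Reference [6] inferred from simulations that greed makes wealth fluctuations persistent. For large stocks and no budget constraint, we have proved this and found the exponents. Greed gives $H=1$, both in the stationary two-product market and in the deep market with any number $K\ge2$ of products. Random selection gives $H=1/2$. Unlike in Ref. [3], no broad distribution of time scales is assumed. The long memory is the lifetime of a price pattern that the agents build themselves, and it lasts a time of the order of the stock.

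The analysis also gives results that the simulations did not report: the income profile (5), the exact fluctuations (4), and the growth laws $T^{1/3}$ and $T^{2/3}$.

For two products and no budget constraint, Theorem 2 excludes any exponent below one in the limit of large stocks. This suggests that the measured value $0.7$ is an effective slope, lying between a diffusive start, a linear regime and saturation. That reading is an interpretation, since the simulations used finite budgets.

Several cases remain open. Our results do not cover the stationary greedy market with three or more products, binding budgets, or the regime of about one unit per agent and product used for the figures of Ref. [6]. They also do not address the tails of the returns. It would be interesting to know whether the linear regime of Theorem 3 extends to $\tau\sim T$, in which case accumulated gains would grow as $T^{4/3}$.
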